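# Weighted cohomology of arithmetic groups without logarithms

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathbf G$ be a connected semisimple group over $\mathbb Q$ of rational rank $r>0$, let $\Gamma$ be a neat arithmetic subgroup, and let $X=\Gamma\backslash G/K$. An irreducible algebraic representation $E$ of $\mathbf G$ gives a metrized local system $\mathbb E$ on $X$. Write $\Delta$ for the simple rational roots, $\mathfrak A^*$ for their real span, and $\rho_0$ for half the sum of the positive roots. To each $p\in\mathfrak A^*$, Goresky, Harder and MacPherson [9] attach finite-dimensional *weighted cohomology* groups $W^{\overline p}H^*(\Gamma,E)$ and $W^{\underline p}H^*(\Gamma,E)$. Along each stratum $X_P$ of the reductive Borel-Serre compactification $\overline X$, these retain the part of $H^*_{\mathfrak N_P}(E)$ of weight $>p$, respectively $\ge p$.

For $\lambda\in\mathfrak A^*$ let $w_\lambda$ be Franke's weight function [8], which is comparable to $a^{-\lambda}$ on Siegel sets. For $1\le q\le\infty$, the measurable $\mathbb E$-valued forms $\sigma$ with $w_\lambda\sigma$ and $w_\lambda d\sigma$ in $L^q$ make up a complex of Banach spaces $L^\bullet_{q,\lambda}$. Denote its cohomology by $H^*_{q,\lambda}(X,\mathbb E)$. Denote its reduced cohomology, the closed forms modulo the closure of the exact ones, by $\overline H{}^*_{q,\lambda}(X,\mathbb E)$. Throughout the paper
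$$p=-\lambda-\tfrac2q\,\rho_0 .$$

Nair [14, Theorem A] proved that for $q=2$ the two weighted cohomology groups are computed by modifications of $L^\bullet_{2,\lambda}$, in which $w_\lambda$ is multiplied by arbitrarily large positive or negative powers of a logarithm. He notes that the same holds for other $q$ [14, 5.7]. He removed the logarithms for $q=2$, $\lambda=0$, under the hypothesis of Borel and Casselman [3] that no proper parabolic subgroup contains a Cartan subgroup of $K$. My first result says exactly when they can be removed, for every group, weight, exponent and degree.

Let $\mathbf P$ be a rational parabolic subgroup, with split component $A_P$ of dimension $d(P)$. Let $H^*_{\mathfrak N_P}(E)_p$ be the summand on which $A_P$ acts through $p$. Put
$$U^i_P=\bigoplus_j W^{\overline p}H^{i-j}\big(\Gamma_{M_P},H^j_{\mathfrak N_P}(E)_p\big),$$
where the profile on $M_P$ is given by restricting $p$. Thus $U_G^*=W^{\overline p}H^*(\Gamma,E)$.

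THEOREM A. *For $1\le q\le\infty$, $\lambda\in\mathfrak A^*$ and any degree $k$, the following are equivalent.*

(a) *$H^k_{q,\lambda}(X,\mathbb E)$ is finite-dimensional.*

(b) *$dL^{k-1}_{q,\lambda}$ is closed.*

(c) *$U^i_P=0$ for all $\mathbf P$ and $i$ with $k-d(P)\le i<k$.*

(d) *The inclusion of special forms induces an isomorphism $W^{\overline p}H^k(\Gamma,E)\simeq H^k_{q,\lambda}(X,\mathbb E)$, with $\underline p$ in place of $\overline p$ if $q=\infty$.*

So Nair's isomorphism holds without logarithms whenever the analytic group is finite-dimensional.

COROLLARY A. *$H^*_{q,\lambda}(X,\mathbb E)$ is finite-dimensional if and only if $U^*_P=0$ for all $\mathbf P\ne\mathbf G$. In that case*
$$W^{\overline p}H^*(\Gamma,E)\simeq H^*_{q,\lambda}(X,\mathbb E)\simeq W^{\underline p}H^*(\Gamma,E).$$

Together with the finiteness theorem of [3], this gives Corollary B of [14], with no need for $\Gamma$ to be a congruence subgroup. When the conditions of Theorem A fail, the reduced groups are still well behaved.

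THEOREM B. *For $1\le q<\infty$ and every $\lambda$, the space $\overline H{}^*_{q,\lambda}(X,\mathbb E)$ is finite-dimensional. For $q=1$ it is $W^{\overline p}H^*(\Gamma,E)$.*

For $q=2$ this says that the weighted $L^2$ harmonic forms are finite-dimensional for every weight. The case $\lambda=0$ is due to Borel and Garland [4]. The theorem fails for $q=\infty$ (5.1).

To identify the reduced groups one needs theories lying between the two weighted cohomologies. For a set $B$ of positive integers I define in 4.1 finite-dimensional groups $W^p_BH^*(\Gamma,E)$, built from weighted cohomology complexes alone. Informally, the weight $p$ itself is discarded along $X_P$ if $d(P)\in B$ and is kept otherwise. The empty set gives $W^{\underline p}H^*$, and the set of all positive integers gives $W^{\overline p}H^*$. Let the *depth* $e\le r$ be the largest $d(P)$ with $U^*_P\neq0$, or zero if there is none. Only $B\cap[1,e]$ matters.

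THEOREM C. *Let $1<q<\infty$, and put*
$$B^-=\{1\}\cup\{\lceil iq\rceil: i\ge1\},\qquad B^+=\{\lfloor iq\rfloor+1:i\ge1\}.$$
*There is a canonical map $W^p_{B^-}H^*(\Gamma,E)\to W^p_{B^+}H^*(\Gamma,E)$, and it factors through $\overline H{}^*_{q,\lambda}(X,\mathbb E)$. If at most one of the numbers $q,2q,3q,\dots$ is an integer $\le e$, then*
$$\overline H{}^*_{q,\lambda}(X,\mathbb E)\simeq\operatorname{Im}\big(W^p_{B^-}H^*(\Gamma,E)\to W^p_{B^+}H^*(\Gamma,E)\big).$$

The hypothesis excludes nothing if $r\le3$, and only finitely many rational $q$ in general. For the excluded values, which include $q=2$ when $e\ge4$, I prove finiteness but have no formula (5.3).

If $e\le1$, or if $e=q=2$, the right-hand side is the image of $W^{\overline p}H^*$ in $W^{\underline p}H^*$. Saper [16] has announced this simpler formula for $q=2$, $\lambda=0$ in any rank. It is false for general $q$ and $\lambda$: a counterexample of rational rank two is given in 5.2.

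The closest earlier results, besides [14] and [3], are these. Zucker computed the local $L^2$ and $L^q$ cohomology on $\overline X$, and identified the unweighted $L^q$ cohomology with $H^*(\overline X)$ for large finite $q$ ([18], [19]). Bullock [6] found the weights at which weighted $L^2$ cohomology is infinite-dimensional on manifolds with hyperbolic ends. Saper [15] represented unweighted $L^2$ cohomology by a generalized $\mathcal L$-module. Descriptions of reduced cohomology as an image go back to Atiyah, Patodi and Singer [1] for cylindrical ends. Other geometries are treated in [12], [13] and, for $q\neq2$, in [7].

The proofs have three parts. In Section 2 the complex $L^\bullet_{q,\lambda}$ is replaced by a model made of finitely many copies of the $\ell^q$ cochains on orthants, glued along faces. The comparison is made on stalks, as in [14], and the local calculation is essentially Zucker's. Theorem A is read off from the model in Section 3. Theorems B and C are proved in Section 4 by means of an explicit deformation of the diagonal of an orthant.

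## 0. Example: $\mathbf G=\mathrm{SL}(2)$, $E=\mathbb C$

The weights of $H^*_{\mathfrak N}(\mathbb C)$ are $0$ and $-\beta$, where $\beta$ is the simple root. For any other value of $p$, Corollary A applies.

Take $p=0$. Then $W^{\overline p}H^*=H^*_c(X)$ and $W^{\underline p}H^*=H^*(\overline X)$, and each cusp has $U_P^*=\mathbb C$ in degree zero. The model consists of $H_c^*(X)$ with one half-line complex $\ell^q(\mathbb N)\to\ell^q(\mathbb N)$ attached for each cusp. The difference operator does not have closed range, so $H^1_{q,\lambda}$ is infinite-dimensional. The groups in degrees $0$ and $2$ are finite-dimensional.

A function equal to $1$ near a cusp can be brought down to zero over a length $N$, at a cost of $N^{1/q-1}$ in the norm of its differential. This explains why $\overline H{}^1_{q,\lambda}$ is $H^1_c(X)$ for $q=1$, but is the quotient $H^1(\overline X)$ for $1<q<\infty$.

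## 1. Preliminaries

1.1. *Notation.* I use the notation of [14, §1] for $N_P$, $A_P$, $M_P$, $D_P$ and $X_P=\Gamma_{M_P}\backslash D_P$. The *type* of $\mathbf P$ is the set $\Delta_P\subset\Delta$ of simple roots nontrivial on $A_P$. A weight of $A_P$ is written $\chi=\sum_{\alpha\in\Delta_P}\chi_\alpha\alpha$. Restriction to $A_Q$, for $\mathbf Q\supset\mathbf P$, forgets the coordinates outside $\Delta_Q$.

The exponent conjugate to $q$ is $q'$. The indicator vector of $I\subset\Delta$ is $1_I$, and $\mathbb N$ contains $0$.

1.2. *Special forms.* A smooth form on $X$ is *special* near $x\in X_P$ if it is $N_P$-invariant and is pulled back by the geodesic retraction. I need the following facts from [9]; see also [14, 1.4, 1.5].

Special functions provide partitions of unity on $\overline X$, and their differentials are bounded. The stalk at $x$ of the sheaf of special forms is
$$\bigoplus_\chi\Omega^\bullet_{X_P,x}\otimes C^\bullet_{\mathfrak N_P}(E)_\chi,\qquad C^\bullet_{\mathfrak N_P}(E)=\Lambda^\bullet\mathfrak N_P^*\otimes E .$$
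A germ of weight $\chi$ has weight $\chi|A_Q$ at nearby points of $X_Q$. Special forms restrict to special forms on the closure $\overline X_P$, with coefficients in $C^\bullet_{\mathfrak N_P}(E)$.

The weighted complex of profile $\overline p$ is the subsheaf where $\chi_\alpha>p_\alpha$ for all $\alpha\in\Delta_P$. For $\underline p$ the condition is $\chi_\alpha\ge p_\alpha$. The global sections of these sheaves have finite-dimensional cohomology.

1.3. *Coordinates near the boundary.* In the horospherical coordinates $(n,a,z)\in N_P\times A_P\times D_P$, note that $\log a^\alpha=0$ for $\alpha\notin\Delta_P$.

LEMMA 1.1. *There is a smooth map $t:X\to\mathbb R^\Delta$ such that $t_\alpha-\log a^\alpha$ is special near every point of every stratum $X_P$.*

*Proof.* Near a point of $X_R$, the function $\log a^\alpha$ formed with respect to $\mathbf R$ has the required property along all the strata $X_P$ with $\mathbf P\supset\mathbf R$. Patch these functions with a special partition of unity. □

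Let $x\in X_P$ and $I=\Delta_P$. The point $x$ has a basis of neighbourhoods meeting $X$ in the sets
$$V=\Gamma_{N_P}\backslash N_P\times(T-\tfrac14,\infty)^I\times O .$$
Here $T$ is a large integer, the middle coordinates are $(t_\alpha)_{\alpha\in I}$, and $O\subset D_P$ is a small cube.

Using left-invariant frames on $N_P$, regard a form on $V$ as a form in $(t,z)$ with values in $C^\bullet_{\mathfrak N_P}(E)$, depending on $n$. A vector of weight $\chi$ has length comparable to $a^{-\chi}$, and the volume element is $a^{-2\rho_0}dn\,da\,dz$ (see [18, §4]). So the weighted norm on $V$ is equivalent to
$$\sum_\chi\Big\|\exp\Big(-\sum_{\alpha\in I}(\chi_\alpha-p_\alpha)t_\alpha\Big)\sigma_\chi\Big\|_{L^q(dn\,dt\,dz)}.\tag{1}$$

Imposing the integrability conditions locally on $\overline X$ gives a complex of fine sheaves $\mathbf L^\bullet$. Its complex of global sections is $L^\bullet_{q,\lambda}$.

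1.4. *Banach complexes.* Let $f:M^\bullet\to L^\bullet$ be a bounded quasi-isomorphism of complexes of Banach spaces. The map $(z,l)\mapsto fz+dl$ from $Z^k(M)\oplus L^{k-1}$ to $Z^k(L)$ is surjective, hence open. So $f$ induces a homeomorphism on cohomology, and therefore an isomorphism on reduced cohomology. The open mapping theorem also shows that $dL^{k-1}$ is closed if $H^k(L)$ is finite-dimensional.

1.5. *Cochains on orthants.* Give $[0,\infty)^I$ its cubical cell structure, with vertex set $\mathbb N^I$. I shall speak of cochains on $\mathbb N^I$, and write $\delta$ for the coboundary. A cell $F$ is determined by its lowest vertex $n(F)$ and its set of directions. Put $|F|=\max_\alpha n_\alpha(F)$.

Choose a smooth partition of unity $(\phi_n)_{n\ge0}$ on $\mathbb R$, with uniformly bounded derivatives, as follows: $\phi_n=1$ on $[n-\frac14,n+\frac14]$, $\phi_0=1$ on $(-\infty,0]$, and only $\phi_n,\phi_{n+1}$ are nonzero on $[n,n+1]$. The Whitney map $\iota$ from cochains to forms is given by $\iota f=\sum f(n)\phi_n$ and $\iota\delta f=d\iota f$. In several variables take its tensor power.

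LEMMA 1.2. *Let $C_c$ be the complex of $\ell^q$ cochains on $\mathbb N$ with weight $e^{-cn}$.*

(i) *The map $\iota$ is a bounded homotopy equivalence from $C_c$ to the $L^q$ complex of $(T-\frac14,\infty)$ with weight $e^{-ct}$.*

(ii) *If $c>0$ then $C_c$ retracts boundedly onto the constants, by evaluation at $0$. If $c<0$ it is boundedly contractible.*

(iii) *The $L^q$ complex of a bounded interval retracts boundedly onto the constants.*

*These equivalences may be applied to one variable of a product at a time.*

*Proof.* For (i), collapse the cells to the left of $T$, so as to assume $T=0$. Let $\pi f(n)$ be a smooth average of $f$ over $(n-\frac14,n+\frac14)$. Put $\pi(df)=\delta\pi f$ and $h(df)=f-\iota\pi f$. These operators have bounded kernels supported near the diagonal. They satisfy $\pi\iota=1$ and $1-\iota\pi=dh+hd$.

For (ii), use $hg(n)=\sum_{m<n}g(m)$ if $c>0$, and $hg(n)=-\sum_{m\ge n}g(m)$ if $c<0$. For (iii), take the primitive whose smooth average is zero.

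All the kernels satisfy Schur's test. Hence they act boundedly in the presence of other variables, and they commute, in the graded sense, with the differentials in those variables. □

## 2. A model for $L^q$ cohomology

2.1. *A cube of weighted complexes.* Let $\chi$ be a weight of $A_P$ with $\chi_\alpha\ge p_\alpha$ for all $\alpha\in\Delta_P$. I write $\chi\ge p$ for this, and put
$$J(\chi)=\{\alpha\in\Delta_P:\chi_\alpha=p_\alpha\}.$$
For $J\subset\Delta$, let $\mathbf W_J$ be the sheaf of special forms all of whose weights satisfy $\chi\ge p$ and $J(\chi)\subset J$. Let $W_J$ be its complex of global sections. These complexes increase with $J$. The extreme ones, $W_\emptyset$ and $W_\Delta$, compute $W^{\overline p}H^*$ and $W^{\underline p}H^*$.

The global section functor is exact on modules over the special functions. So identities between sums and intersections of the $W_J$ may be checked on stalks. In particular
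$$W_I\cap\sum_{J\not\supset I}W_J=\sum_{J\subsetneq I}W_J=:W_{<I}.$$
If $\mathcal U_I$ is a graded complement of $W_{<I}$ in $W_I$, it follows that $W_J=\bigoplus_{I\subset J}\mathcal U_I$.

The sheaf $\mathbf W_I/\mathbf W_{<I}$ is supported on the disjoint union of the $\overline X_P$ of type $I$. On $X_R\subset\overline X_P$, its stalk consists of the weights with $\chi_\alpha=p_\alpha$ for $\alpha\in I$ and $\chi_\alpha>p_\alpha$ for $\alpha\in\Delta_R-I$. Restriction therefore identifies it with the weighted complex of profile $\overline p$ on $\overline X_P$, with coefficients in $C^\bullet_{\mathfrak N_P}(E)_p$. As a complex of modules for the reductive Levi quotient, the latter is homotopy equivalent to its cohomology. Hence
$$H^*(W_I/W_{<I})\simeq\bigoplus_{\Delta_P=I}U^*_P,\tag{2}$$
the sum being over $\Gamma$-conjugacy classes.

LEMMA 2.1. *There are finite-dimensional graded subspaces $U_I\subset W_I$ such that $dU_I\subset\bigoplus_{J\subsetneq I}U_J$ and $U_I\to H^*(W_I/W_{<I})$ is bijective.*

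*Proof.* Use induction on $|I|$. Filtering by $|J|$ shows that $\bigoplus_{J\subsetneq I}U_J\to W_{<I}$ is a quasi-isomorphism. Lift a basis of (2) to elements $u\in W_I$. Each $du$ is a cocycle of $W_{<I}$. After changing $u$ by an element of $W_{<I}$, it therefore lies in $\bigoplus_{J\subsetneq I}U_J$. □

Choose $\mathcal U_I\supset U_I$. The complex $U=\bigoplus_IU_I$ computes $W^{\underline p}H^*$, and $U_\emptyset=W^{\overline p}H^*$.

2.2. *Systems.* A *system* $Y$ is a family of complexes $Y(I)$, $I\subset\Delta$, with transitive restriction maps $Y(I)\to Y(J)$ for $J\subset I$. An operator between systems is *natural* if it commutes with restriction. Put
$$U[Y]=\bigoplus_IU_I\otimes Y(I),\qquad d(u\otimes y)=\sum_{J\subsetneq I}(du)_J\otimes y|_J+(-1)^{\deg u}u\otimes\delta y .$$
Natural chain maps and natural homotopies act on these complexes.

Let $C(I)$ be the unweighted $\ell^q$ cochains on $\mathbb N^I$. This is a system, with $\mathbb N^J$ regarded as the face of $\mathbb N^I$ where the other coordinates vanish. The model is $U[C]$.

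2.3. *Averaging over $N_P$.* The next lemma is a form of van Est's theorem. Compare [18, §4], [19, 3.1.7] and [14, 3.2].

LEMMA 2.2. *The $L^q$ complex of $V$, with the norm (1), is boundedly homotopy equivalent to its subcomplex of $N_P$-invariant forms.*

*Proof.* Choose connected rational normal subgroups $1=N_0\subset\dots\subset N_s=N_P$, with $N_j/N_{j-1}$ one-dimensional and central in $N_P/N_{j-1}$. Let $\mathrm{Av}_j$ average the coefficients of a form over $N_j$. It is a bounded projection commuting with right translations, and hence with $d$. It suffices to contract the image of $\mathrm{Av}_{j-1}-\mathrm{Av}_j$.

Choose $Z\in\operatorname{Lie}N_j$ so that $\exp Z$ generates the image of $\Gamma\cap N_j$ in $N_j/N_{j-1}$. On the subspace in question, right translation by $\exp(sZ)$ is a circle action without invariants. Its generator $R_Z$ has the bounded inverse $\int_0^1(s-\frac12)R(\exp sZ)\,ds$.

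Cartan's formula reads $di_Z+i_Zd=R_Z+\nu$, where $\nu$ is the action of $Z$ on $C^\bullet_{\mathfrak N_P}(E)$. Both $i_Z$ and $\nu$ raise weights by positive roots, so they are bounded for (1). Also $\nu$ is nilpotent and commutes with $R_Z$. Thus $i_Z(R_Z+\nu)^{-1}$ is a bounded contraction. □

2.4. *The comparison.*

THEOREM 2.3. *For $1\le q\le\infty$ there is an isomorphism of topological vector spaces $H^*_{q,\lambda}(X,\mathbb E)\simeq H^*(U[C])$. On $U_\emptyset$ it is induced by the inclusion of special forms. If $q=\infty$, the same is true on the subcomplex $U\otimes1$.*

*Proof.* Take $\varepsilon>0$ smaller than every positive number $\chi_\alpha-p_\alpha$ that occurs. Let $C_J$ be the $\ell^q$ cochains on $\mathbb N^\Delta$ with weight $\exp(-\varepsilon\sum_{\alpha\notin J}n_\alpha)$. These spaces decrease as $J$ grows. Using algebraic tensor products, define a complex of fine sheaves
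$$\mathbf M=\sum_J\mathbf W_J\otimes C_J\ \subset\ \mathbf W_\Delta\otimes C_\emptyset .$$
Its stalk at $x\in X_P$ is
$$\mathbf M_x=\bigoplus_{\chi\ge p}\Omega^\bullet_{X_P,x}\otimes C^\bullet_{\mathfrak N_P}(E)_\chi\otimes C_{J(\chi)} .$$

Near $x$ the forms $dt_\alpha$ are bounded, and so are the functions $t_\alpha$ for $\alpha\notin\Delta_P$. By (1), the formula $\Phi(\sigma\otimes f)=\sigma\wedge t^*\iota f$ therefore defines a chain map $\Phi:\mathbf M\to\mathbf L$.

Consider the subcomplex
$$\mathcal K=\bigoplus_{\chi\ge p}C^\bullet_{\mathfrak N_P}(E)_\chi\otimes C(J(\chi))\ \subset\ \mathbf M_x,$$
whose elements are constant on $X_P$ and in the variables outside $J(\chi)$. The inclusion is a quasi-isomorphism, by the Poincaré lemma and Lemma 1.2(ii).

The map $\Phi$ from $\mathcal K$ to the $L^q$ complex of $V$ is also a quasi-isomorphism. Indeed, Lemma 2.2 reduces that complex to invariant forms, which split according to $\chi$. Parts (iii) and (i) of Lemma 1.2 remove $O$ and replace the half-lines by cochains. Part (ii) then kills every $\chi$ having some $\chi_\alpha<p_\alpha$, and removes the variables with $\chi_\alpha>p_\alpha$. What remains is $\mathcal K$.

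Passing to the limit over $V$ shows that $\Phi$ is a quasi-isomorphism on stalks. Both complexes are fine, so it is one on global sections.

Since $\overline X$ is compact, the global sections of $\mathbf M$ are $\sum_JW_J\otimes C_J=\bigoplus_I\mathcal U_I\otimes C_I$. Filtering by $|I|$ shows that the subcomplex $M'=\bigoplus_IU_I\otimes C_I$ has the same cohomology. This is a Banach complex, and $\Phi$ is bounded on it. Finally, restriction from $C_I$ to $C(I)$ gives a bounded chain map $M'\to U[C]$. It is a quasi-isomorphism by Lemma 1.2(ii) and the same filtration.

Now apply 1.4 to $L^\bullet_{q,\lambda}\leftarrow M'\to U[C]$. The last assertions follow from $\Phi(u\otimes1)=u$. □

## 3. Unreduced cohomology

This section proves Theorem A. The implications (d) ⇒ (a) ⇒ (b) are clear. By (2), condition (c) says that $U^i_I=0$ whenever $i<k\le i+|I|$.

3.1. *Proof that* (c) *implies* (d). Evaluation of $0$-cochains at the origin is a chain map $\mathrm{ev}:U[C]\to U$.

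Let $q<\infty$. For $I\neq\emptyset$, the cohomology of $C(I)$ lies in degrees $1,\dots,|I|$. Filtering by $|I|$ and using (c) gives $H^k(U[C]/U_\emptyset)=0$. So $U^k_\emptyset\to H^k(U[C])$ is surjective. Condition (c) also gives $U^{k-1}=U^{k-1}_\emptyset$, on which $d$ vanishes. Hence $U_\emptyset^k$ injects into $H^k(U)$. Composing with $\mathrm{ev}$ shows that it injects into $H^k(U[C])$.

Let $q=\infty$. The cohomology of $C(I)/\mathbb C$ lies in degrees $1,\dots,|I|$, so $H^k(U[C]/U)=0$. Thus $H^k(U)\to H^k(U[C])$ is surjective, and $\mathrm{ev}$ is a left inverse. □

3.2. *Test cochains.* Let $1\le j\le m=|I|$. Fix $j-1$ directions in $I$ and a nonzero real function $f\in C_c^\infty((1,2)^I)$. Define a $(j-1)$-cochain by $\beta_R(F)=f(n(F)/R)$ on the cells with those directions, and by zero on the others.

For large $R$ it vanishes on the proper faces of $\mathbb N^I$. If $\delta^*$ is the transpose of $\delta$, then for $1\le s\le\infty$
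$$\|\delta\beta_R\|_s\asymp R^{m/s-1},\qquad\|\delta^*\delta\beta_R\|_s=O(R^{m/s-2}).\tag{3}$$

3.3. *Proof that* (b) *implies* (c). Suppose (c) fails. Among the pairs $(I,i)$ with $U^i_I\ne0$ and $i<k\le i+|I|$, take one with $m=|I|$ largest. Then $U^{i-1}_{I'}=0$ for all $I'\supsetneq I$, because $i-1<k\le i-1+|I'|$.

Choose $u\in U^i_I$ and a linear form on $U^i_I$ equal to $1$ on $u$. By the vanishing just noted, the resulting projection $\mathrm{pr}:U[C]\to C(I)$ commutes with the differentials up to sign.

Take $j=k-i$ in 3.2. Then $d(u\otimes\beta_R)=\pm u\otimes\delta\beta_R$. If (b) held, Theorem 2.3 and the open mapping theorem would give primitives of these elements of norm $O(\|\delta\beta_R\|_q)$. Applying $\mathrm{pr}$, we would get cochains $\gamma_R$ with $\delta\gamma_R=\delta\beta_R$ and $\|\gamma_R\|_q=O(R^{m/q-1})$. By (3),
$$R^{m-2}\asymp\langle\delta\beta_R,\delta\beta_R\rangle=\langle\gamma_R,\delta^*\delta\beta_R\rangle=O(R^{m/q-1}R^{m/q'-2})=O(R^{m-3}).$$
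This is a contradiction. □

Corollary A follows, since (c) holds for all $k$ exactly when $U=U_\emptyset$.

## 4. Reduced cohomology

In this section $q<\infty$.

4.1. *The groups $W^p_BH^*$.* Let $B$ be a set of positive integers, and put $b(l)=\#(B\cap[1,l])$. A *$B$-flag* of length $k\ge0$ is a chain $\sigma=(J_1\subsetneq\dots\subsetneq J_k)$ of subsets of $\Delta$ whose cardinalities lie in $B$. Its top is $J_k$, or $\emptyset$ if $k=0$.

Let $Q_I=W_\Delta/\sum_{\alpha\in I}W_{\Delta-\{\alpha\}}$. As in 2.1, this is the sum, over the $\mathbf P$ of type $I$, of the weighted complexes of $X_P$ with profile $\underline p$ and coefficients $C^\bullet_{\mathfrak N_P}(E)_p$. Define $W^p_BH^*(\Gamma,E)$ to be the cohomology of the total complex
$$\bigoplus_\sigma Q_{\operatorname{top}\sigma}[-\operatorname{length}\sigma].$$
The second differential is the simplicial coboundary, formed with the quotient maps $Q_I\to Q_{I'}$ for $I\subset I'$.

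Let $Y_B(I)$ be the complex of functions on $B$-flags contained in $I$, graded by length. It is the augmented cochain complex of a rank-selected Boolean lattice, and $Y_B$ is a system. The maps $\bigoplus_{J\supset I}U_J\to Q_I$ are quasi-isomorphisms, the source being a quotient complex of $U$. Therefore
$$W^p_BH^*(\Gamma,E)=H^*(U[Y_B]).$$

If $|I|\in B$ then $Y_B(I)$ is acyclic, since $I$ is a cone point. This gives the two extreme cases mentioned in the introduction. In general $Y_B(I)$ has cohomology only in its top degree $b(|I|)$, because rank selection preserves shellability [2, §4].

For $q>1$ and $l\ge1$, the counting functions of $B^-$ and $B^+$ are
$$b^-(l)=\lfloor l/q\rfloor+1,\qquad b^+(l)=\lceil l/q\rceil-1 .$$

LEMMA 4.1. *Any two natural chain maps $Y_{B^-}\to Y_{B^+}$ that are the identity for $I=\emptyset$ are naturally homotopic.*

*Proof.* Suppose the homotopy has been constructed for all $J\subsetneq I$. Extend it to $I$ by giving it the value zero on the flags with top $I$. The remaining error is a chain map from $Y_{B^-}(I)$ to the subcomplex of $Y_{B^+}(I)$ supported on those flags. It is zero on cohomology, since $b^-(|I|)>b^+(|I|)$. So it is null-homotopic, and the homotopy can be corrected. □

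Such a map is constructed in 4.6. It induces the canonical map of Theorem C.

4.2. *Change of scale.* For a cell $F$ with lowest vertex $n$ and set of directions $J$, put
$$\varphi(F)=\frac1q\sum_\alpha n_\alpha-\sum_{\alpha\in J}n_\alpha,\qquad\Lambda(F)=(1+|F|)\,4^{|F|}.$$
Let $D^-\subset D\subset D^+$ be the systems of $\ell^q$ cochains with weights $4^\varphi\Lambda$, $4^\varphi$ and $4^\varphi/\Lambda$. The coboundary is bounded on each of them.

I use two natural cutoffs. Let $\psi_N$ be multiplication by the indicator function of $|F|\le N$. Let $\theta_N$ be multiplication by the function of $|F|$ that is $1$ up to $N$, is $0$ from $2N$ on, and is linear in between.

The commutator of $\delta$ with either cutoff involves only pairs consisting of a cell $F$ and a facet $F'$ with $|F'|=|F|+1$. For such a pair $\varphi(F)=\varphi(F')-|F|-1/q$. This has two consequences:

- $[\delta,\psi_N]$ has norm $O(4^{-N})$ on $D$, and uses only the values on cells with $|F'|=N+1$.
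- $[\delta,\theta_N]$ tends strongly to zero, both as an operator $D^+\to D$ and as an operator $D\to D^-$.

Write $\omega\sim0$ if $\omega$ lies in the closure of the coboundaries. The formula $d(\theta_N\beta)=\theta_Nd\beta+[d,\theta_N]\beta$ gives
$$\omega\in U[D],\quad\omega\in d\,U[D^+]\quad\Longrightarrow\quad\omega\sim0\ \text{ in }U[D].\tag{4}$$

LEMMA 4.2. *$U[C]$ and $U[D]$ have the same reduced cohomology.*

*Proof.* In one variable let $S_n=\{4^n-1,\dots,2\cdot4^n-2\}$, so that $S_0=\{0\}$. On $0$-cochains, let $\pi f(n)$ be the mean of $f$ over $S_n$. Let $\jmath f$ be equal to $f(n)$ on $S_n$ and affine between consecutive blocks. Extend both to chain maps, and put $h(\delta f)=f-\jmath\pi f$.

By Hölder's inequality, $\pi:C\to D$ and $\jmath:D\to C$ are bounded, and $(1+|F|)^{-1}h$ is bounded on $C$. We have $\pi\jmath=1$. Both $\pi$ and $\jmath$ preserve the value at $0$, and $hg$ vanishes there.

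So the tensor powers of $\pi$ and $\jmath$ are natural. So is the homotopy $\sum\jmath\pi\otimes\dots\otimes\jmath\pi\otimes h\otimes1\otimes\dots\otimes1$, and the same bounds hold. If $\omega\in U[C]$ is closed, then $\omega-\jmath\pi\omega=d\beta$ with $(1+|F|)^{-1}\beta\in U[C]$. It follows that $d(\theta_N\beta)\to\omega-\jmath\pi\omega$ in $U[C]$. □

4.3. *Operators from polyhedral chains.* Choose numbers $v_\alpha\in(-\frac12,0)$ and $v'_\alpha\in(0,\frac12)$ which, together with $1$, are linearly independent over $\mathbb Q$.

On the $\alpha$-axis place the vertex $n$ at $n+v_\alpha$. Let the point dual to the edge $[n,n+1]$ be $n+v'_\alpha$. These points cut the axis into the intervals dual to the vertices; the one dual to the vertex $0$ is $(-\infty,v'_\alpha]$. Taking products realizes each cell $F$, and its dual $F^\vee$, in $\mathbb R^\Delta$.

Let $T$ be a finite sum of oriented rational polyhedral cones of dimension $r+j$ in $\mathbb R^\Delta\times[0,\infty)^\Delta$. Call the coordinates $(x,y)$. Let $\mathrm{Op}(T)$ be the operator of degree $-j$, defined on finitely supported cochains, whose $(F,F')$ entry is the intersection number of $T$ with $F\times F'^\vee$.

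Call a coordinate *pinned* if it is constant on $F\times F'^\vee$. Thus $x_\alpha$ is pinned when $\alpha$ is not a direction of $F$, and $y_\alpha$ is pinned when $\alpha$ is a direction of $F'$. By the choice of $v$ and $v'$, a rational cone can meet $F\times F'^\vee$ only if the pinned coordinates are linearly independent on it.

All intersections are therefore transverse, and the entries of $\mathrm{Op}(T)$ are bounded. With the usual signs, $\mathrm{Op}$ takes the boundary of a chain to the graded commutator with $\delta$. The graph of $z\mapsto z^+=\max(z,0)$ gives the identity operator.

4.4. *Deforming the diagonal.* Fix $B$. For $z\in\mathbb R^\Delta$ put $I(s)=\{\alpha:z_\alpha>s\}$. For $\tau\ge0$ define
$$x(z,\tau)=\min(z,\tau)+\int_{s\ge\tau,\ |I(s)|\notin B}1_{I(s)}\,ds,\qquad y(z,\tau)=\min(z,\tau)^++\int_{s\ge\tau,\ |I(s)|\in B}1_{I(s)}\,ds .$$
In words, each layer of $z$ above the level $\tau$ is given to $x$ or to $y$ according to its cardinality. The resulting complementary subcomplexes resemble the basic sets of intersection homology [10].

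The map $(x,y)$ is continuous. It is linear on the cones cut out by the hyperplanes $z_\alpha=z_\beta$, $z_\alpha=\tau$ and $z_\alpha=0$. On one such cone, number the roots so that $z_1\ge\dots\ge z_m\ge\tau\ge z_\beta$ for $\beta>m$. Put $I_l=\{1,\dots,l\}$, $u_l=z_l-z_{l+1}$ for $l<m$, and $u_m=z_m-\tau$. Then, for $\alpha\le m<\beta$,
$$x_\alpha=\tau+\sum_{\alpha\le l\le m,\ l\notin B}u_l,\qquad y_\alpha=\tau+\sum_{\alpha\le l\le m,\ l\in B}u_l,\qquad x_\beta=z_\beta,\qquad y_\beta=z_\beta^+ .\tag{5}$$

Let $T_1$ be the image of the region $0\le\tau\le\max_\alpha z_\alpha$. Here $m\geq1$, and (5) is injective on each cone. Let $T_0$ be the image of $\mathbb R^\Delta\times\{0\}$; it is a cycle. Since $(x,y)=(z,z^+)$ when $\tau\ge\max z_\alpha$, we can orient $T_1$ so that its boundary is the graph of $z^+$ minus $T_0$.

Identify a $B$-flag $\sigma$ with the cone spanned by $1_{J_1},\dots,1_{J_k}$. These cones form a fan, whose cellular cochain complex is $Y_B(\Delta)$. Setting $\tau=0$ in (5) shows that $T_0=\sum_\sigma T_\sigma\times\sigma$. Each cone of $T_\sigma$ is spanned by the $1_{I_l}$ with $l\le m$, $l\notin B$, and the $-1_{\{\beta\}}$ with $\beta>m$.

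Hence $\mathrm{Op}(T_0)=sc$. Here $c$ is the chain map from finitely supported cochains to $Y_B(\Delta)$ given by intersecting the cones $\sigma$ with the dual cells. The map $s$, from $Y_B(\Delta)$ to cochains, is given by intersecting the $T_\sigma$ with the cells. It is a chain map because $T_0$ is a cycle. With $h=\mathrm{Op}(T_1)$ we obtain, on finitely supported cochains,
$$1-sc=\delta h+h\delta.\tag{6}$$

These three operators are natural. Indeed, if $F$ lies in the face $n_\beta=0$, then $x_\beta<0$ on $F$. By (5) this forces $\beta\notin I_m$ and $y_\beta=0$. So the flag does not involve $\beta$, and $F'$ lies in the same face. Likewise, the cone of a flag not involving $\beta$ meets only the duals of cells in that face. Thus (6) holds for systems, and hence after applying $U[\,\cdot\,]$. For $I=\emptyset$, both $s$ and $c$ are the identity.

Put
$$\kappa_l=l/q-b(l),$$
and write $\approx$ for equality up to a bounded error.

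LEMMA 4.3. *On $\mathbb N^I$, each nonzero entry of $h$, $s$ or $c$ comes with a chain $I_1\subset\dots\subset I_m\subset I$, where $|I_l|=l$, and with numbers $\tau,u_l\ge0$, such that the following hold.*

(i) *For the $(F,F')$ entry of $h$,*
$$n(F)-n(F')\approx\sum_{l\notin B}u_l1_{I_l}-\sum_{l\in B}u_l1_{I_l},\qquad|F|\approx\tau+\sum_{l\notin B}u_l,\qquad|F'|\approx\tau+\sum_{l\in B}u_l,$$
$$\varphi(F)-\varphi(F')\approx\tau+\sum_{l\notin B}\kappa_lu_l-\sum_{l\in B}\kappa_lu_l .$$

(ii) *For a cell $F$ occurring in $s$, we have $n(F)\approx\sum_{l\notin B}u_l1_{I_l}$ and $\varphi(F)\approx\sum_{l\notin B}\kappa_lu_l$.*

(iii) *For a cell $F'$ occurring in $c$, we have $n(F')\approx\sum_{l\in B}u_l1_{I_l}$ and $\varphi(F')\ge\sum_{l\in B}\kappa_lu_l-O(1)$.*

*Proof.* At the point of intersection $n(F)\approx x$ and $n(F')\approx y$. So only the statements about $\varphi$ need proof. We have
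$$\varphi(F)\approx\Big(\frac1q-1\Big)\sum_\alpha x_\alpha+\sum_{\rm pinned}x_\alpha,\qquad\varphi(F')\approx\frac1q\sum_\alpha y_\alpha-\sum_{\rm pinned}y_\alpha .$$

In case (i) there are $r+1$ pinned coordinates, and they are independent on the cone (5). For each $\beta>m$, the pair $x_\beta,y_\beta$ spans only one dimension. The list $x_1,\dots,x_m,y_1,\dots,y_m$ contains only $m+1$ distinct functions: the $x_l$ with $l<m$ and $l\notin B$, the $y_l$ with $l<m$ and $l\in B$, and $x_m$, $y_m$.

So each of these $m+1$ functions is pinned exactly once, and exactly one of $x_\beta,y_\beta$ is pinned. Since $x_\beta\approx y_\beta$ at the point of intersection, the indices $\beta>m$ contribute $O(1)$ to $\varphi(F)-\varphi(F')$. The $m+1$ functions add up to
$$(m+1)\tau+\sum_{l\notin B}(l-b(l))u_l+\sum_{l\in B}b(l)u_l .$$
Also $\sum_{\alpha\le m}x_\alpha=m\tau+\sum_{l\notin B}lu_l$ and $\sum_{\alpha\le m}y_\alpha=m\tau+\sum_{l\in B}lu_l$. Substituting gives (i).

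In case (ii) the pinned functions are the $x_l$ with $l\le m$, $l\notin B$, and the $x_\beta\approx0$. The same substitution gives the result.

In case (iii), for the flag $(J_1,\dots,J_k)$, one coordinate is pinned in each $J_j-J_{j-1}$. The coefficient of $u_{|J_j|}$ in $\varphi(F')$ is then $|J_j|/q-j$, and $j\le b(|J_j|)$. □

4.5. *Proof of Theorem* B. Take $B=\{\lceil iq\rceil:i\ge1\}$. Then $b(l)=\lfloor l/q\rfloor$, so $0\le\kappa_l\le1-2\varepsilon$ for all $l\le r$ and some $\varepsilon>0$.

Consider a nonzero entry of $h$ with $|F|,|F'|\le N+1$. By Lemma 4.3(i),
$$\varphi(F)-\varphi(F')-N\le-2\varepsilon(N-\tau)+O(1).$$
By the same lemma, $N-\tau$ is at least $\|n(F)-n(F')\|_\infty-O(1)$, and at least $N-|F'|-O(1)$. Young's inequality now gives, for $f$ supported in $|F'|\le N$,
$$4^{-N}\|\psi_{N+1}hf\|_D\le\mathrm{const}\cdot\big\|4^{-\varepsilon(N-|F'|)}f\big\|_D .\tag{7}$$

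Let $\omega\in U[D]$ be closed. Apply (6) to $\psi_N\omega$ and multiply by $\psi_N$:
$$\psi_N\omega-\psi_Nsc\,\psi_N\omega-d(\psi_Nh\psi_N\omega)=\psi_Nh[d,\psi_N]\omega-[d,\psi_N]h\psi_N\omega .\tag{8}$$
By (7) and 4.2, the first term on the right is bounded by a constant times the norm of $\omega$ on the cells with $|F'|=N+1$. The second is bounded by a constant times $\|4^{-\varepsilon(N-|F'|)}\psi_N\omega\|$. Both tend to zero, by dominated convergence.

Let $\mathcal V$ be a finite-dimensional space of $k$-cocycles with $\dim\mathcal V>\dim U[Y_B]^k$. For each $N$ there is a unit vector $\omega_N\in\mathcal V$ with $c\psi_N\omega_N=0$. A subsequence converges to a unit vector $\omega$. The convergence in (8) is uniform on the unit sphere of $\mathcal V$, so $\omega\sim0$. By Theorem 2.3 and Lemma 4.2,
$$\dim\overline H{}^k_{q,\lambda}(X,\mathbb E)\le\dim U[Y_B]^k<\infty .$$

If $q=1$, then $B$ contains every positive integer and $\kappa_l=0$. By Lemma 4.3, $c$ is bounded on $D$ and $s$ takes values in finitely supported cochains. So (8) gives $\omega-sc\,\omega\sim0$. Thus $c$ injects the reduced cohomology into $H^*(U[Y_B])=U_\emptyset$. It is surjective, being the identity on $U_\emptyset$. □

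4.6. *Proof of Theorem* C. Let $1<q<\infty$. Mark by $\pm$ the operators and numbers attached to $B^\pm$. Then
$$0<\kappa^+_l\le1,\qquad-1\le\kappa_l^-<0 .$$
In each case equality occurs exactly when $l/q$ is an integer. Such an $l$ lies in $B^-$ and not in $B^+$.

By Lemma 4.3(ii) and (iii), $s^-$ takes values in $D$ and $c^+$ is bounded on $D$. So $\gamma=c^+s^-$ is a natural chain map as in Lemma 4.1. Since $U[Y_{B^+}]$ is finite-dimensional, $c^+$ passes to reduced cohomology. This proves the first assertion.

Now assume that at most one $l\le e$ has $l/q$ integral, and call it $l_0$ if it exists. Only the sets $I$ with $|I|\le e$ occur in $U[\,\cdot\,]$.

LEMMA 4.4. *For $|I|\le e$, the following operators are bounded:*
$$h^+:D\to D^+,\qquad s^+:Y_{B^+}\to D^+,\qquad h^-:D^-\to D,\qquad c^-:D^-\to Y_{B^-}.$$

*Proof.* Divide out the weights, so that all the cochain spaces become unweighted $\ell^q$. By Lemma 4.3(i), the entries of $h^+$ are then at most a constant times
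$$(1+|F|)^{-1}\,4^{-\sum_{l\notin B^+}(1-\kappa^+_l)u_l-\sum_{l\in B^+}\kappa_l^+u_l}\ \le\ (1+|F|)^{-1}\,4^{-\varepsilon\sum_{l\neq l_0}u_l}$$
for some $\varepsilon>0$. Also $u_{l_0}\le|F|+O(1)$.

Fix the chain $(I_l)$, the integer parts of the $u_l$ for $l\ne l_0$, and the bounded error in $n(F)-n(F')$. The corresponding part of $h^+$ is dominated by $4^{-\varepsilon\sum_{l\ne l_0}u_l}$ times a translate of the Hardy-Littlewood maximal operator in the direction $1_{I_{l_0}}$. If there is no $l_0$, it is dominated by the same factor times a translation. The maximal operator is bounded on $\ell^q$, and the factors are summable. So $h^+$ is bounded.

For $h^-$ the entries are at most a constant times
$$(1+|F'|)^{-1}\,4^{\sum_{l\notin B^-}\kappa^-_lu_l-\sum_{l\in B^-}(1+\kappa_l^-)u_l},$$
and $u_{l_0}\le|F'|+O(1)$. The same argument bounds the transpose on $\ell^{q'}$.

By parts (ii) and (iii), the entries of $s^+$ and $c^-$ are at most a constant times $(1+u_{l_0})^{-1}4^{-\varepsilon\sum_{l\ne l_0}u_l}$. This is in both $\ell^q$ and $\ell^{q'}$. □

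By density, (6) for $B^+$ holds on all of $U[D]$. Let $\omega\in U[D]$ be closed.

Suppose that $c^+\omega=d\eta$. Then $\omega=d(s^+\eta+h^+\omega)$, so $\omega\sim0$ by (4). Hence $c^+$ is injective on reduced cohomology. Its image contains the image of $\gamma$.

For the opposite inclusion, put $\xi_N=c^-\theta_N\omega$ and $\eta_N=c^+h^-\theta_N\omega$. By (6) for $B^-$,
$$d\xi_N=c^-[d,\theta_N]\omega,\qquad\gamma\xi_N+d\eta_N=c^+\theta_N\omega-c^+h^-[d,\theta_N]\omega .$$
Since $[d,\theta_N]\omega\to0$ in $U[D^-]$, these tend to $0$ and to $c^+\omega$. The linear map $(\xi,\eta)\mapsto(d\xi,\gamma\xi+d\eta)$ acts between finite-dimensional spaces, so its range is closed. Hence $c^+\omega=\gamma\xi+d\eta$ for some $\eta$ and some cocycle $\xi$. Theorem C now follows from Theorem 2.3 and Lemma 4.2. □

## 5. Complements

5.1. *The exponent $q=\infty$.* If condition (c) of Theorem A fails, then $\overline H{}^k_{\infty,\lambda}(X,\mathbb E)$ is infinite-dimensional.

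To see this, use the notation of 3.3 and let $R$ run through the large powers of $4$. A bounded sequence $(a_R)$ gives a bounded cocycle $\sum_Ra_RR\,u\otimes\delta\beta_R$. By (3), the functionals $\omega\mapsto R^{1-m}\langle\mathrm{pr}\,\omega,\delta\beta_R\rangle$ are uniformly bounded. They tend to zero on coboundaries, and hence on their closure. On the cocycle above their size is comparable to $|a_R|$. So the reduced cohomology contains a copy of the vector space $\ell^\infty/c_0$.

5.2. *The intermediate groups are needed.* Let $\mathbf G$ be a group over $\mathbb Q$ with Tits index ${}^1E^{16}_{6,2}$ [17]. It has rational rank $2$ and anisotropic kernel of type $A_2\times A_2$, and it splits over $\mathbb R$.

Take $E=\mathbb C$ and $p=0$, that is, $\lambda=-2\rho_0/q$. The only weight $\ge0$ is that of $\Lambda^0\mathfrak N_P^*$. So $W^{\overline p}H^*=H^*_c(X)$ and $W^{\underline p}H^*=H^*(\overline X)$. Also $W^p_{\{2\}}H^*=H^*(\overline X,Z)$, where $Z$ is the union of the compact strata. Theorem C gives
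$$\overline H{}^6_{q,\lambda}\simeq\begin{cases}\operatorname{Im}\big(H^6_c(X)\to H^6(\overline X,Z)\big),&1<q<2,\\[2pt]\operatorname{Im}\big(H^6_c(X)\to H^6(\overline X)\big),&q=2.\end{cases}$$

PROPOSITION 5.1. *The first of these spaces has strictly larger dimension than the second.*

*Proof.* It suffices to find $\zeta\in H^5(Z)$ that extends to $\overline X-X$ but not to $\overline X$. For then the coboundary of an extension is a class in $H^6_c(X)$ that vanishes in $H^6(\overline X)$ but not in $H^6(\overline X,Z)$.

The components of $Z$ are quotients of $D_0=(\mathrm{SL}_3(\mathbb R)/\mathrm{SO}(3))^2$. The other boundary strata are quotients of $D_1=\mathrm{SL}_6(\mathbb R)/\mathrm{SO}(6)$, or of the product $D_2$ of $D_0$ with a hyperbolic plane. The alternation of $\operatorname{tr}(Y_1\cdots Y_5)$ is an invariant $5$-form on $D_1$. It restricts to a nonzero invariant form on $D_0$. By $\mathbf G(\mathbb Q)$-conjugation this defines a form $\zeta$ on all of $Z$. It is harmonic, so its class is nonzero.

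On the strata covered by $D_2$, extend $\zeta$ by pulling back from $D_0$. On those covered by $D_1$, use the invariant form. On the cross-sections of a cusp it is a finite sum $\sum_\chi a^\chi\sigma_\chi$, with $\sigma_0=\zeta$. Its class on a cross-section is independent of $a$, and so equals the class of $\zeta$. After subtracting an exact form, it therefore agrees with $\zeta$ near the cusps. By Mayer-Vietoris, $\zeta$ extends to $\overline X-X$.

Suppose that $\zeta$ extended to $\overline X$. The extension would be represented by a special form of weight $0$, which is bounded and hence square-integrable. By the Kodaira decomposition, its class in $H^5(X)$ would contain an $L^2$ harmonic form. In degrees below the real rank, which is $6$, such forms are $G^0$-invariant ([5, V.3]; see also [14, 5.4]).

The invariant forms give the cohomology of the compact dual, of type $E_6/C_4$. By Cartan's formula [11], its Poincaré polynomial is $(1+t^8+t^{16})(1+t^9)(1+t^{17})$. So the class vanishes in $H^5(X)$.

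It then vanishes on the Borel-Serre faces lying over $Z$. But $H^*(Z)$ injects into the cohomology of those faces, as the summand of weight $0$. This contradicts $\zeta\neq0$. □

Thus for fixed $p$ the reduced cohomology can depend on $q\in(1,\infty)$, although the criterion of Theorem A does not.

5.3. *The remaining exponents.* The formula of Theorem C is not proved when $q=m/n>1$ in lowest terms with $2m\le e$. In that case two or more of the exponents in Lemma 4.4 vanish, and the cutoff $\theta_N$ absorbs only one logarithm. What is proved for these $q$ is that $\overline H{}^*_{q,\lambda}$ is finite-dimensional, that it is determined by $q$ and the finite complex $U=\bigoplus U_I$, and that it has the image in Theorem C as a subquotient. I do not know whether it can be larger than that image.

For $q=2$ the gap requires $U^*_P\ne0$ for some $\mathbf P$ with $d(P)\ge4$. So it concerns only weights $\lambda$ in a finite union of affine subspaces of codimension four.
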